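\documentclass[11pt,a4paper]{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{MainTeo}{Main Theorem}
\newtheorem{Teo}{Theorem}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Remark}{Remark}

\newcommand{\calm}{{\mathcal M}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\calr}{{\mathcal R}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lhom}{{\mathcal H}{\it om}}
\newcommand{\lext}{{\mathcal E}{\it xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sing}{Sing}

\title[Universality of the moduli spaces of rank 2 reflexive sheaves]{Universality of the moduli spaces of rank 2 reflexive sheaves on the projective space}
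\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every moduli scheme $Y$ of stable sheaves on $\PP$, of any rank, and in particular every Hilbert scheme of space curves, reappears with its scheme structure in the moduli spaces of stable rank 2 reflexive sheaves for almost all Chern classes. More precisely, whenever $c_2$ is large and $0\le c_3\le c_2^2-3c_2^{3/2}$ has the right parity, an open subset of this moduli space is smooth and surjective over $Y$, with irreducible fibers. The range includes vector bundles, and the exponent $3/2$ is optimal. As an application, all of these moduli spaces have rational generically smooth components, whose number tends to infinity with $c_2$, as well as generically non-reduced components and components which are not unirational. Furthermore, the moduli spaces of stable rank 2 bundles on $\PP$ have exactly the same singularities as the Hilbert schemes of smooth space curves.
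\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Maruyama \cite{Maruyama} showed that semistable rank 2 sheaves on $\PP$ with Chern classes $(c_1,c_2,c_3)=(e,n,m)$ are parametrized by a projective scheme $\calm(e,n,m)$. We work over $\CC$ and normalize $e\in\{-1,0\}$, so that $m\equiv en \pmod 2$. This paper is about the open subscheme $\calr(e,n,m)$ of stable reflexive sheaves. For $n\ge2$ it is empty unless $0\le m\le n^2$, see \cite[Proposition 2.6 and Theorem 8.2]{H}, and $\calb(e,n):=\calr(e,n,0)$ is the moduli space of stable vector bundles.

These spaces are well understood at the edges of the region where they exist. The case $n\le3$ is treated in \cite{Chang}, and $n=4$ in \cite{JM}. For $m$ close to its maximum, see Hartshorne \cite{H}, Chang \cite{Chang2}, Mir\'o-Roig \cite{MR2} and, for torsion free sheaves, \cite{AJO}. For larger $n$, Hirschowitz \cite{Hi} constructed reflexive sheaves with good cohomology. Rao \cite{Rao} and Ein \cite{Ein} found an infinite series of components of $\calb(e,n)$, and Ein deduced that the number of components is unbounded. Kytmanov, A.~Tikhomirov and S.~Tikhomirov \cite{KTT} proved that most of these components are rational.

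Some pathologies are also known. Ancona and Ottaviani \cite{AO} found singular points on $\calb(e,n)$. Kleppe \cite{K} compared the scheme structures on the two sides of the Serre correspondence, and so transported Mumford's non-reduced component \cite{Mu} to $\calr(0,13,66)$, $\calr(0,13,74)$ and $\calr(-1,14,88)$. Further non-reduced components appear in \cite{JM,La}.

Our starting point is the paper of Almeida, Jardim and Tikhomirov \cite{AJT}. Extending \cite{JMT}, it produces components of $\calm(e,n,m)$ from generically smooth components of the spaces of reflexive sheaves. In this way it obtains rational components of $\calm(e,n,0)$ for all admissible $n\ge2$. Their generic sheaves are not reflexive, and the authors point out that the known rational components of $\calb(e,n)$ had not been shown to exist for every large $n$. More generally, one would like to know what $\calr(e,n,m)$ looks like when the Chern classes are given in advance, rather than produced by a construction.

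Our goal is to answer this question for almost all Chern classes. The answer is that $\calr(e,n,m)$ is as complicated as any given moduli space of sheaves on $\PP$. Consider the set
$$
\Sigma:=\{(e,n,m)\ |\ e\in\{-1,0\},\ \ m\equiv en \ (\mathrm{mod}\ 2),\ \ 0\le m\le n^2-3n^{3/2}\}.
$$
By a \emph{moduli scheme} we mean an open subscheme of the moduli scheme of stable sheaves on $\PP$ with a fixed, arbitrary Hilbert polynomial \cite[Chapter 4]{HL}. Hilbert schemes of curves and of points in $\PP$ are the case of rank 1, see \cite[Lemma B.5.6]{KPS}. An irreducible component $Z$, taken with its reduced structure, is \emph{fine} if its generic point is represented by a sheaf defined over the function field $\CC(Z)$. All components of a Hilbert scheme are fine.

\begin{MainTeo}\label{main1}
For every moduli scheme $Y$ there is an integer $n_0$ such that the following holds for every $(e,n,m)\in\Sigma$ with $n\ge n_0$.
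\begin{itemize}
\item[(i)] There exist an open subscheme $\calr_Y\subset\calr(e,n,m)$ and a smooth surjective morphism $\calr_Y\to Y$ with irreducible fibers.
\item[(ii)] The irreducible component of $\calr_Y$ lying over a fine component $Z$ of $Y$ is birational to the product of $Z$ with a projective space.
\end{itemize}
\end{MainTeo}

For each $n$, the set $\Sigma$ omits only $O(n^{3/2})$ of the roughly $n^2/2$ possible values of $m$, and a loss of this order in the upper bound cannot be avoided. Indeed, Mir\'o-Roig \cite{MR} proved that $\calr(-1,n,m)$ is empty if
$$ n^2-2rn+2r(r+1)<m<n^2-2(r-1)n \quad\text{for some}\quad 1\le r\le(\sqrt{4n-7}-1)/2. $$
So the constant $3$ in the definition of $\Sigma$ cannot be replaced by any number smaller than $2$, even when $Y$ is a point.

We give two applications. The first concerns the number and the rationality of irreducible components.

\begin{MainTeo}\label{main2}
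Fix integers $N\ge1$ and $g\ge2$. For all but finitely many $(e,n,m)\in\Sigma$, the scheme $\calr(e,n,m)$ contains
\begin{itemize}
\item[(i)] at least $N$ rational, generically smooth irreducible components;
\item[(ii)] a generically non-reduced irreducible component;
\item[(iii)] a generically smooth irreducible component which dominates the moduli space of curves of genus $g$, and is therefore not unirational if $g\ge24$.
\end{itemize}
In particular, this holds for $\calb(0,n)$ and $\calb(-1,2n)$ for every sufficiently large $n$.
\end{MainTeo}

The second application concerns singularity types, that is, pointed schemes up to the equivalence relation generated by smooth morphisms \cite{V}.

\begin{MainTeo}\label{main3}
The same singularity types occur on each of the following four classes of schemes:
\begin{itemize}
\item[(i)] the moduli schemes of stable sheaves on $\PP$, with arbitrary Hilbert polynomial;
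\item[(ii)] the Hilbert schemes of smooth connected curves in $\PP$;
\item[(iii)] the schemes $\calb(0,n)$;
\item[(iv)] the schemes $\calb(-1,n)$.
\end{itemize}
Each of these types occurs on $\calr(e,n,m)$ for all but finitely many $(e,n,m)\in\Sigma$.
\end{MainTeo}

We do not determine this common class of singularities. Thus Murphy's law \cite{V} over $\CC$ holds for rank 2 bundles on $\PP$ if and only if it holds for smooth space curves, but we decide neither. We also make no attempt to estimate $n_0$.

The proof combines three operations on sheaves. Two of them, taking syzygies and taking cokernels of maps from sums of line bundles, are classical tools of Horrocks' theory and of liaison, see \cite{Ho,MDP}; their effect on deformations is in the spirit of \cite{K}. They do not in general lead to rank 2 sheaves with small $c_3$. The third operation is the passage from a symplectic monad to its cohomology. Such monads go back to \cite{BH}, and they were used in \cite{Rao,Ein,AJTT} with split bundles and symplectic instantons as middle terms. We allow the middle term to be singular and to have an arbitrary deformation space. The main point is Theorem \ref{monad}, which says that every deformation of the cohomology comes from the monad. In the presence of singular points the relevant obstruction group is not zero, and we show that the obstruction itself vanishes.

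\bigskip

The paper is organized as follows. Section \ref{first} introduces a way of comparing moduli schemes and treats the two classical operations. Symplectic monads are studied in Section \ref{monads}. In Section \ref{fixed} we use them to reach rank 2 sheaves with any given $c_3$, and then to increase $c_2$. Section \ref{large} deals with sheaves whose $c_3$ has the order of $c_2^2$. The Main Theorems are proved in Section \ref{proofs}.

\section{First constructions}\label{first}

We write $\calo=\calo_{\PP}$. Parameter schemes are of finite type over $\CC$, and families of sheaves are flat, with constant Hilbert polynomial. A rank 2 reflexive sheaf $F$ with $c_1(F)=e$ satisfies $F^\vee\simeq F(-e)$, it is stable if and only if $\h^0(F)=0$, and $c_3(F)$ is the length of $\lext^1(F,\calo)$, see \cite[1.10, 3.1 and 2.6]{H}.

The letter $S$ denotes a local artinian $\CC$-algebra with residue field $\CC$, and $S'\to S$ is a surjection of such algebras with one-dimensional kernel $\CC\varepsilon$. If $E$ is a family over $S$, then $E_0$ is its closed fiber, and a \emph{lifting} of $E$ is a family $E'$ over $S'$ together with an isomorphism $E'\otimes_{S'}S\simeq E$. We will use two standard facts without further mention. If $\ext^i(E_0,F_0)=0$, then $\ext^i(E,F)=0$. If $\ext^{i+1}(E_0,F_0)=0$, then $\ext^i(E',F')\to\ext^i(E,F)$ is surjective for any liftings $E'$ and $F'$.

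A \emph{model} of a quasi-projective scheme $Y$ is a family $\{E_t\}$ of sheaves on $\PP$, with base $T$, together with a morphism $\pi:T\to Y$, such that:
\begin{itemize}
\item[(M1)] $\pi$ is smooth and surjective, with irreducible fibers;
\item[(M2)] for $t\in T(S)$, every lifting of $E_t$ is isomorphic, as a lifting, to $E_{t'}$ for some $t'\in T(S')$ over $t$;
\item[(M3)] if $t_1,t_2\in T(S)$ and $E_{t_1}\simeq E_{t_2}$, then $\pi(t_1)=\pi(t_2)$.
\end{itemize}
A moduli scheme has a \emph{tautological model}: take for $T$ the open subset of a Quot scheme of which it is the quotient \cite[Section 4.3]{HL}.

\begin{Lema}\label{descent}
Suppose that a model of $Y$ consists of stable sheaves. Then these sheaves fill an open subscheme $\calu$ of their moduli scheme, and $\pi$ descends to a smooth surjective morphism $\calu\to Y$ with irreducible fibers.
\end{Lema}
\begin{proof}
The completed local ring of the moduli scheme at a stable sheaf pro-represents its deformation functor \cite[Theorem 4.5.1]{HL}. By (M2), the modular morphism defined on $T$ is therefore smooth. Let $\calu$ be its image. By (M3), the two morphisms $T\times_{\calu}T\to Y$ agree on all artinian points, so they are equal. Hence $\pi$ descends along the smooth surjection $T\to\calu$, and the resulting morphism inherits the properties in (M1).
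\end{proof}

A smooth surjection $\calu\to Y$ with irreducible fibers induces a bijection $Z'\mapsto Z$ between irreducible components. If $\calu$ and $Y$ are moduli schemes, we call such a morphism a \emph{good fibration} if, for every fine $Z$, the component $Z'$ is fine and $\CC(Z')$ is purely transcendental over $\CC(Z)$. We call it \emph{stably good} if the last condition holds after adjoining finitely many variables to $\CC(Z')$. A composition of good fibrations is good.

To check these conditions we use the following results. Item (i) is due to Rosenlicht, see \cite[Theorem 10]{Ro1} and \cite[Theorem 5]{Ro2}, and item (ii) to Miyata \cite[Theorem 1]{Mi}.

\begin{Lema}\label{solvable}
Let $k$ be a field of characteristic $0$, and let $\Gamma$ be a connected $k$-split solvable linear group acting on a geometrically integral $k$-variety $W$. Then:
\begin{itemize}
\item[(i)] $k(W)$ is purely transcendental over $k(W)^\Gamma$;
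\item[(ii)] if $W$ is open in a linear representation of $\Gamma$, then $k(W)^\Gamma$ is purely transcendental over $k$.
\end{itemize}
\end{Lema}

\begin{Remark}\label{usage}
We apply this when $Z'$ is a component of a moduli scheme, $k\subset\CC(Z')$, and $W$ carries a family of sheaves which dominates $Z'$ and whose isomorphism classes over $\bar k$ are the $\Gamma$-orbits. Then $\CC(Z')=k(W)^\Gamma$, since the characteristic is $0$. By item (i), the generic fiber of $W\to Z'$ has a rational point, so $Z'$ is fine.
\end{Remark}

Our first operation replaces arbitrary sheaves by vector bundles.

\begin{Lema}\label{syzygy}
Every moduli scheme $Y$ has a model consisting of simple vector bundles of rank at least $2$. The bundle attached to a point of $Y$ is defined over any field over which the corresponding sheaf is defined.
\end{Lema}
\begin{proof}
Start with a model consisting of simple sheaves $E$. Choose $a$ so large that each $E(a)$ is globally generated and $\h^i(E(t))=0$ for $i>0$ and $t\ge a-4$. Put $M=\h^0(E(a))$, and define a new family over the same base by
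$$ 0\to K\to M\otimes\calo(-a)\to E\to0. $$
By Serre duality, $\ext^i(E,\calo(-a))=0$ for $i\le2$. Hence
$$ \Hom(K,\calo(-a))=M^*,\qquad \ext^1(K,\calo(-a))=0, $$
and the same holds over $S$. The first equality shows that $E$ is the cokernel of the canonical map $K\to\Hom(K,\calo(-a))^*\otimes\calo(-a)$. This gives (M3), and also $\End(K)=\End(E)$.

Now let $K'$ be a lifting of $K_t$. By the second equality, the inclusion of $K_t$ lifts to a map $K'\to M'\otimes\calo(-a)$ with $M'$ free over $S'$. This map is injective, and its cokernel is a lifting of $E_t$, hence of the form $E_{t'}$. The map $M'\to\h^0(E_{t'}(a))$ of free modules is bijective modulo $\varepsilon$, hence bijective. So $K'\simeq K_{t'}$, which gives (M2).

Applying this construction three times to the tautological model, we obtain locally free sheaves. Their rank is at least $2$ if the last value of $a$ is large.
\end{proof}

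The second operation is the following.

\begin{Lema}\label{cokernel}
Consider a model of $Y$, with base $T$, consisting of vector bundles $E$. Suppose that $\h^i(E(t))=0$ for $i>0$ and $t\ge x_0-4$. Let $A$ and $B$ be direct sums of line bundles $\calo(-a)$ with $a\ge x_0$. Let $\widetilde T$ be an open subset of the vector bundle over $T$ with fibers $\Hom(A,E\oplus B)$, which consists of injective maps and surjects onto $T$. Then:
\begin{itemize}
\item[(i)] the cokernels $F$ form a model of $Y$ with base $\widetilde T$, and $F$ determines $E$;
\item[(ii)] for a given $E$, two maps have isomorphic cokernels if and only if they lie in the same orbit of $\Aut(A)\times\Aut(E\oplus B)$.
\end{itemize}
\end{Lema}
\begin{proof}
Condition (M1) is clear. Put $C=E\oplus B$. We have $\h^1(F(t))=\h^1(E(t))$ for all $t$, so the hypothesis and Serre duality give
$$ \ext^2(F,A)=0,\qquad \ext^1(B,C)=0,\qquad \ext^1(C,A\oplus B)=0. $$
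Let $F'$ be a lifting of $F$. The extension $0\to A\to C\to F\to0$ lifts to $0\to A\to C'\to F'\to 0$. The inclusion $B\to C$ and the projection $C\to B$ lift too, and their composition is still invertible. So $C'=E'\oplus B$ for a lifting $E'$ of $E$, and (M2) follows from (M2) for the given model.

Suppose that $F_1\simeq F_2$ over $S$. The fibered product of $C_1$ and $C_2$ over this sheaf is isomorphic both to $C_1\oplus A$ and to $C_2\oplus A$. The Krull--Schmidt theorem \cite{At} gives $E_1\simeq E_2$. This proves (M3), and with it item (i).

For item (ii), let $\varphi_1,\varphi_2:A\to C$ have isomorphic cokernels. Lift the isomorphism and its inverse to $g,g'\in\End(C)$. Then $gg'=1+\varphi_2\psi$ for some $\psi:C\to A$, so $g$ and $\varphi_2\psi$ generate $\End(C)$ as a right ideal. Since this algebra is finite-dimensional, $g+\varphi_2\psi y$ is invertible for some $y\in\End(C)$, see \cite[Lemma 6.4]{Bass}. This automorphism lifts the same isomorphism, so it maps $\varphi_1(A)$ onto $\varphi_2(A)$. The converse is clear.
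\end{proof}

\section{Symplectic monads with singular middle term}\label{monads}

Fix $e\in\{-1,0\}$. For a vector bundle $P$ we write $P^\dagger=P^\vee(e)$.

Let $G$ be a family over $S$ of rank 2 reflexive sheaves with $c_1=e$, and put $U=\PP\smallsetminus\sing(G_0)$. Since $\sing(G_0)$ is finite, $\h^0(\calo_U)=\CC$, $\h^1(\calo_U)=0$, and maps to $\calo(e)$ extend uniquely from $U$ to $\PP$. It follows that the alternating pairings $G\otimes G\to\calo(e)$ form a free $S$-module of rank one, compatibly with base change. We call a generator of this module a \emph{form} on $G$. Thus a form extends to any lifting of $G$, uniquely up to a factor in $1+\CC\varepsilon$. Over an arbitrary base the forms make up a $\mathbb{G}_m$-torsor. Passing to this torsor, we can assume that a model consisting of such sheaves carries a form.

Now let $P$ be a vector bundle of rank $\rho$, and put
$$ V=P\oplus G\oplus P^\dagger,\qquad A=\bigoplus_{j=1}^{\rho}\calo(-c_j). $$
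The form on $G$ and the duality between $P$ and $P^\dagger$ define an alternating pairing $\omega:V\otimes V\to\calo(e)$. Over a field it identifies $V$ with $V^\vee(e)$. A morphism $u:A\to V$ has an adjoint $u^\dagger:V\to A^\dagger$. We call $u$ \emph{isotropic} if $u^\dagger u=0$. We call it \emph{admissible} if, in addition, $u^\dagger$ is surjective and the component $A\to P^\dagger$ of $u$ is an isomorphism at every point of $\sing(G)$. In that case we have a monad
\begin{equation}\label{themonad}
A\xrightarrow{\ u\ }V\xrightarrow{\ u^\dagger\ }A^\dagger,\qquad N:=\ker u^\dagger,\qquad F:=N/A.
\end{equation}
Over an affine open set, $u^\dagger$ has a section, and we can make its image isotropic by adding a map $A^\dagger\to A$. The pairing on the resulting subsheaf $A\oplus A^\dagger$ is perfect. So there are local isometries
\begin{equation}\label{witt}
V\simeq V^\flat(F):=A\oplus F\oplus A^\dagger
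\end{equation}
which respect the filtration $A\subset N\subset V$ and induce the identity on its three quotients. In particular, $F$ is flat in families, it is reflexive of rank 2, and it inherits a form. Moreover $\lext^1(F,\calo)$ and $\lext^1(G,\calo)$ are locally isomorphic, so
\begin{equation}\label{samec3}
c_1(F)=e,\qquad c_3(F)=c_3(G).
\end{equation}

We need one more piece of notation. For a reflexive sheaf $W$ put $D(W)=\h^0(\lext^1(W,\calo(-4)))^*$. This covariant functor vanishes on vector bundles, and it depends only on the stalks at the singular points. The local-to-global spectral sequence and Serre duality give a functorial exact sequence
\begin{equation}\label{lambda}
0\to\h^1(W)\to\h^2(W^\vee(-4))^*\to D(W)\xrightarrow{\ \lambda\ }\h^2(W)\to\h^1(W^\vee(-4))^*\to0.
\end{equation}

\begin{Teo}\label{monad}
Let the bundles $P$ form a model of $Y_1$ with base $T_1$, and let the sheaves $G$, with their forms, make up a model of $Y_2$ with base $T_2$. Let $T$ be an open subset of the scheme of isotropic maps $u$ over $T_1\times T_2$. Assume that $T$ consists of admissible maps, and that $T\to T_1\times T_2$ is smooth and surjective with irreducible fibers. Assume also that, at all closed points:
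\begin{itemize}
\item[(a)] $\ext^1(P,G\oplus P^\dagger)=\ext^1(P^\dagger,P\oplus G)=0$ and $\h^2(G^\vee\otimes P(-4))=0$;
\item[(b)] $\Hom(P_1,G_2\oplus P_2^\dagger)=\Hom(G_1,P_2^\dagger)=0$ for any two pairs $(P_1,G_1)$, $(P_2,G_2)$;
\item[(c)] $\h^i(V(c_j-4))=0$ for $i>0$ and all $j$;
\item[(d)] the map $\h^0(A^\vee\otimes V(-4))\to\h^0(\bigwedge^2A^\vee\otimes\calo(e-4))$ induced by $u^\dagger$ is surjective.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] the sheaves $F$ form a model of $Y_1\times Y_2$ with base $T$, and $F$ determines $P$ and $G$;
\item[(ii)] for given $P$ and $G$, two maps $u$ yield isomorphic sheaves $F$ if and only if they lie in the same orbit of $\Aut(V,\omega)\times\Aut(A)$.
\end{itemize}
\end{Teo}

\begin{proof}
Condition (M1) holds by assumption. By (c), Serre duality and \eqref{lambda}, we have
\begin{equation}\label{vanish}
\ext^i(V,A)=\ext^i(A^\dagger,V)=0,\qquad i=0,1,
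\end{equation}
and $\lambda$ is bijective for $W=A\otimes V(-e)$.

\medskip\noindent{\bf Step 1: the sheaf determines the monad.}
Consider two monads \eqref{themonad} over $S$. Since $A$ is a sum of line bundles, \eqref{vanish} gives $\ext^i(N_1,A)=0$ for $i=0,1$. So a morphism $F_1\to F_2$ lifts uniquely to $N_1\to N_2$, and by \eqref{vanish} this extends uniquely to $V_1\to V_2$. An isomorphism $\psi:F_1\to F_2$ therefore comes from an isomorphism $g:V_1\to V_2$. By (b), both $g$ and its inverse respect the filtrations $P\subset P\oplus G\subset V$. Hence $P_1\simeq P_2$ and $G_1\simeq G_2$, which proves (M3).

In the situation of item (ii), rescale $\psi$ so that it preserves the forms. The adjoint of $g$ then induces $\psi^{-1}$, so it equals $g^{-1}$ by uniqueness. Thus $g$ is an isometry taking $u_1(A)$ onto $u_2(A)$. This proves item (ii), the converse being clear.

\medskip
It remains to prove (M2). Let $(P,G,u)$ be given over $S$, and let $F'$ be a lifting of $F$. Extend the form of $F$ to $F'$.

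\medskip\noindent{\bf Step 2: the obstruction to lifting the monad.}
Let $\caln(F)$ be the sheaf of isometries of $V^\flat(F)$ which preserve the filtration and act trivially on its three quotients. Such an isometry has components $f:A^\dagger\to F$, $q:A^\dagger\to A$ and $F\to A$. The isometry condition determines the last component, and the skew-symmetric part of $q$, in terms of $f$. The map $f$ and the symmetric part of $q$ are arbitrary. Hence $\caln(F')\to\caln(F)$ is surjective on affine open sets.

Choose an affine covering of $\PP$ and isometries $\theta_i$ as in \eqref{witt}. Lift the sections $\theta_i\theta_j^{-1}$ of $\caln(F)$ to sections $\nu_{ij}$ of $\caln(F')$, with $\nu_{ji}=\nu_{ij}^{-1}$, and write
$$ \nu_{ij}\nu_{jk}\nu_{ki}=1+\varepsilon\,\theta_i\,o_{ijk}\,\theta_i^{-1}. $$
Then $(o_{ijk})$ is a 2-cocycle with values in a subsheaf $\mathfrak n\subset\lhom(V_0,V_0)$, which by the above description of $\caln$ is given by the exact triple
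\begin{equation}\label{nil}
0\to\textstyle\bigwedge^2A\otimes\calo(-e)\to A\otimes N_0(-e)\xrightarrow{\ \mu\ }\mathfrak n\to0,\qquad
\mu(a\otimes v)=\omega(a,\cdot)\,v+\omega(v,\cdot)\,a.
\end{equation}
Let $o\in\h^2(\mathfrak n)$ be its class. If $o=0$, we can correct the $\nu_{ij}$ to a cocycle. Gluing the sheaves $V^\flat(F')$ by this cocycle gives a lifting $(V',\omega',u')$ of $(V,\omega,u)$ whose monad has cohomology $F'$.

\medskip\noindent{\bf Step 3: the obstruction vanishes.}
We first show that $o$ comes from the singular points. The composition
$$ \h^3\big(\textstyle\bigwedge^2A\otimes\calo(-e)\big)\to\h^3(A\otimes N_0(-e))\to\h^3(A\otimes V_0(-e)) $$
is Serre dual to the map in (d), so it is injective. By \eqref{nil}, $\mu$ is then surjective on $\h^2$. The quotient of $A\otimes V_0(-e)$ by $A\otimes N_0(-e)$ is a sum of line bundles, so these two sheaves have the same $\h^2$ and the same $D$. As $\lambda$ is bijective for the first of them, we conclude that
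\begin{equation}\label{local}
o=\mu_*\lambda(d)\quad\text{for some}\quad d\in D(A\otimes N_0(-e))=D(A\otimes G_0(-e)).
\end{equation}

Next, let $p:\mathfrak n\to\lhom(P_0,G_0)=P_0^\vee\otimes G_0$ be the restriction to $P_0$ followed by the projection to $G_0$. We claim that $p_*(o)=0$. Since $P$ is locally free, the subsheaf $\theta_i(P)\subset V^\flat(F)$ lifts, over the $i$-th affine set, to a locally free subsheaf $P_i'\subset V^\flat(F')$ with flat quotient. On an overlap, the two liftings $P_i'$ and $\nu_{ij}(P'_j)$ differ by a section of $\lhom(P_0,V_0/P_0)$. Up to sign, the coboundary of this 1-cochain is the image of $(o_{ijk})$ in $\lhom(P_0,V_0/P_0)$. This proves the claim.

Finally, denoting by $v_G$ and $a_G$ the components in $G_0$, we have
$$ p\mu(a\otimes v)=\omega(a,\cdot)|_{P_0}\otimes v_G+\omega(v,\cdot)|_{P_0}\otimes a_G. $$
The second summand factors through the vector bundle $P_0^\vee\otimes A$, so it induces zero on $D$. The first summand is the tensor product of the projection $N_0\to G_0$ with the map $A(-e)\to P_0^\vee$, and the latter is an isomorphism at $\sing(G_0)$ because $u$ is admissible. Hence $D(p\mu)$ is bijective. By (a) and \eqref{lambda}, $\lambda$ is injective for $W=P_0^\vee\otimes G_0$. Since $\lambda(D(p\mu)(d))=p_*(o)=0$, we get $d=0$, and $o=0$ by \eqref{local}.

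\medskip\noindent{\bf Step 4: splitting the lifting.}
By (a), the subsheaves $P$ and $P^\dagger$ of $V$ lift to locally free subsheaves $P'$ and $Q'$ of $V'$ with flat quotients. The restriction of $\omega'$ to $P'$ lies in $\varepsilon\Hom(P_0,P_0^\dagger)$, which is zero by (b). Its restriction to $Q'$ is $\varepsilon\beta$ for a skew-symmetric $\beta\in\Hom(P_0^\dagger,P_0)$. Changing the lifting $Q'$ by $\pm\beta/2$, we can assume that it is zero as well. The pairing of $P'$ with $Q'$ is perfect, so
$$ V'=P'\oplus G'\oplus P'^\dagger,\qquad G':=(P'\oplus Q')^\perp, $$
and $G'$ is a lifting of $G$. By (M2) for the two given models, $P'$ and $G'$ come from a point of $(T_1\times T_2)(S')$ over the given one. After rescaling the identification of $G'$ by an element of $1+\CC\varepsilon$, the forms agree too. Then $u'$ is a point of $T(S')$ which gives the lifting $F'$.
\end{proof}

\section{Components with fixed third Chern class}\label{fixed}

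We will use Theorem \ref{monad} twice. The first time, the geometry of $Y$ is carried by $P$, and $G$ only supplies the singular points. The following families serve this purpose. Most of them consist of unstable sheaves.

\begin{Lema}\label{seed}
Let $m\ge0$, with $m$ even if $e=0$. The one-point scheme has a model with rational base $T_2$, consisting of pairwise non-isomorphic rank 2 reflexive sheaves $G$ with $c_1=e$ and $c_3=m$. Over its field of definition, the group of isometries of each $G$ is generated by $-1$ and a connected split solvable group.
\end{Lema}
\begin{proof}
For $m=0$ take the single rigid bundle $\calo(1)\oplus\calo(e-1)$. For $e=-1$ and $m=1,4$ take the spaces $\calr(-1,1,1)$ and $\calr(-1,2,4)$, which are smooth, irreducible and rational by \cite[Theorem 9.2]{H}, and which carry universal sheaves because $c_1$ is odd.

In the remaining cases choose a curve $C$ and an integer $l$ as follows:
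\begin{itemize}
\item if $m\equiv e\pmod2$, then $C$ is a line and $l=2-m$;
\item if $e=-1$ and $m\equiv2\pmod4$, then $C$ is a pair of skew lines and $l=2-m/2$;
\item if $e=-1$ and $m\equiv0\pmod4$, then $C$ is a smooth conic and $l=3-m/2$.
\end{itemize}
In each case $l\equiv e\pmod 2$, $\deg\omega_C(4-l)=m$ and $\h^0(\cali_C(l))=\h^1(\cali_C(l))=0$. By \cite[Theorem 4.1]{H}, a section $\xi$ of $\omega_C(4-l)$ with finitely many zeros defines a reflexive extension
$$ 0\to\calo\to\widetilde G\to\cali_C(l)\to0 $$
with $c_3=m$. Let $G$ be its normalized twist. The pairs $(C,\CC\xi)$ form a smooth rational variety, and we take for $T_2$ a dense open subset carrying a universal extension. Since $h^0(\widetilde G)=1$, the sheaf determines the pair. Since $\h^1(\widetilde G)=0$, the section extends to every lifting, so (M2) follows from the Serre correspondence over artinian rings \cite[Theorem 2.1]{K}. An endomorphism of $\widetilde G$ acts on $\calo$ and on $\cali_C(l)$ by scalars, which are equal because $\xi\ne0$. So the isometries are, up to sign, the elements of a unipotent group.

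In all cases we shrink $T_2$ so that the family carries a form.
\end{proof}

\begin{Prop}\label{ranktwo}
Let $Y$ be a moduli scheme, and let $m\ge0$, with $m$ even if $e=0$. For some $n$ there are an open subscheme $\calu\subset\calr(e,n,m)$ and a stably good fibration $\calu\to Y$.
\end{Prop}
\begin{proof}
Let the bundles $K$, of rank $\rho$ and with base $T_1$, be given by Lemma \ref{syzygy}, and let the sheaves $G$ be given by Lemma \ref{seed}. Put $P=K(b)$. Both families are bounded, so conditions (a) and (b) of Theorem \ref{monad} hold for $b\gg0$, by Serre vanishing, Serre duality and \eqref{lambda}.

We choose the integers $0<c_1<\dots<c_\rho$ and the components $u_i\in\h^0(V(c_i))$ of $u$ one at a time. Put $A_i=\bigoplus_{j\le i}\calo(-c_j)$ and $T^{(0)}=T_1\times T_2$. Suppose that $T^{(i-1)}$ parametrizes isotropic maps $A_{i-1}\to V$ with the following two properties: the map $V\to A_{i-1}^\dagger$ is surjective, and $A_{i-1}\to P^\dagger$ is injective on the fibers at $\sing(G)$. Let $N_{i-1}$ be the kernel of $V\to A_{i-1}^\dagger$. Take $c_i$ so large that, at all points of $T^{(i-1)}$, the sheaf $N_{i-1}(c_i)$ is globally generated and
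\begin{equation}\label{ci}
\h^j(N_{i-1}(t))=\h^j(V(t))=0\qquad\text{for } j>0,\ t\ge c_i-4.
\end{equation}
The spaces $\h^0(N_{i-1}(c_i))$ form a vector bundle over $T^{(i-1)}$. Let $T^{(i)}$ be the open subset of those $u_i$ for which $A_i\to V$ again has the two properties.

This subset meets every fiber. Indeed, outside $\sing(G)$ the sheaf $N_{i-1}/A_{i-1}$ is locally free of rank $2(\rho-i)+4\ge4$, so a general $u_i$ gives a nowhere vanishing section of it. At a point of $\sing(G)$ the map $P\to A_{i-1}^\dagger$ is surjective, hence so is $N_{i-1}\to P^\dagger$. For general $u_i$ the map $A_i\to P^\dagger$ is therefore injective on the fiber, and this also makes $V\to A_i^\dagger$ surjective there.

For $i=1$ we impose the further open condition $\h^0(N_1)=0$. It too can be met in every fiber if $c_1\gg0$. To see this, let $V(c_0)$ be globally generated. For $0\ne v\in\h^0(V)$, the linear map $u_1\mapsto\omega(u_1,v)$ has rank at least $h^0(\calo(c_1-c_0))$. Once this number exceeds $h^0(V)$, the union of the kernels of these maps is not dense.

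Put $T=T^{(\rho)}$. It is open in the scheme of isotropic maps, it consists of admissible maps, and it is smooth and surjective over $T_1\times T_2$ with irreducible fibers. Condition (c) is part of \eqref{ci}. The map in (d) is
$$ (v_j)_j\longmapsto\big(\omega(u_i,v_j)-\omega(u_j,v_i)\big)_{i<j},\qquad v_j\in\h^0(V(c_j-4)). $$
Since $\h^1(N_{j-1}(c_j-4))=0$, the values $\omega(u_i,v_j)$ for $i<j$ can be prescribed arbitrarily. Solving for $v_1,v_2,\dots$ in turn, we obtain (d).

By Theorem \ref{monad}, the sheaves $F$ form a model of $Y$. They are stable because $\h^0(F)=\h^0(N)\subset\h^0(N_1)=0$, and they have $c_3=m$ by \eqref{samec3}. Lemma \ref{descent} gives $\calu\to Y$.

Let $Z$ be a fine component of $Y$, and let $Z'$ be the component of $\calu$ over it. Put $k=\CC(Z\times T_2)$. Since $F$ determines $P$ and $G$, we have $k\subset\CC(Z')$. The sheaf $V$ is defined over $k$, and the maps $u$ chosen above form a $k$-variety $W$. It is rational, being a tower of open subsets of vector bundles. The bundle $P$ is simple and the $c_j$ are distinct, so by (b) and Lemma \ref{seed} the identity component $\Gamma$ of $\Aut(V,\omega)\times\Aut(A)$ is split solvable. It has the same orbits as the whole group, because $-1\in\Aut(V,\omega)$ acts like $-1\in\Aut(A)$. By Theorem \ref{monad}(ii), Lemma \ref{solvable}(i) and Remark \ref{usage}, the component $Z'$ is fine and $k(W)$ is purely transcendental over $\CC(Z')$. As $k(W)$ is also purely transcendental over $\CC(Z)$, the fibration is stably good.
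\end{proof}

In the second application the roles are exchanged: the geometry is carried by $G$, and $P$ is a line bundle.

\begin{Prop}\label{increase}
Let $\calu\subset\calr(e,n,m)$ be an open subscheme consisting of $r$-regular sheaves, and let $c\ge r+4$. Then there are an open subscheme $\calu'\subset\calr(e,n+2c+e-1,m)$ and a good fibration $\calu'\to\calu$.
\end{Prop}
\begin{proof}
Let the sheaves $G$ form the tautological model of $\calu$. They have no sections, so $r\ge1$. Take
$$ P=\calo(c+e-1),\qquad P^\dagger=\calo(1-c),\qquad A=\calo(-c), $$
and regard $P$ as a model of a point. The sheaf $V(c)$ is globally generated of rank 4, so a general $u\in\h^0(V(c))$ is admissible. Its component in $P^\dagger(c)=\calo(1)$ is a linear form $\ell$. Let $T$ consist of the admissible maps with $\ell\ne0$.

We check the hypotheses of Theorem \ref{monad}. By regularity, $\h^2(G^\vee\otimes P(-4))=\h^2(G(c-5))=0$, and then $\ext^1(P,G)=0$ by \eqref{lambda}. Also $\ext^1(P^\dagger,G)=\h^1(G(c-1))=0$, so (a) holds. Condition (b) follows from stability. Condition (c) follows from regularity, since $P^\dagger(c-4)=\calo(-3)$. Condition (d) is empty.

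We have $\h^0(V)=\h^0(P)$, and $u^\dagger$ acts on this space as multiplication by $\pm\ell$. So $\h^0(F)=0$ and $F$ is stable. From \eqref{themonad} we get
$$ c_2(F)=n+c(c+e)-(c-1)(c+e-1)=n+2c+e-1, $$
while $c_3(F)=m$ by \eqref{samec3}. Lemma \ref{descent} gives $\calu'\to\calu$.

Let $Z$ be a fine component of $\calu$, and put $k=\CC(Z)$. The maps $u$ form an open subset of the $k$-vector space $\h^0(V(c))$. As in the previous proof, the isomorphism classes are the orbits of a connected split solvable group, and now this group acts linearly. By Lemma \ref{solvable}(ii) and Remark \ref{usage}, the fibration is good.
\end{proof}

\section{Components with large third Chern class}\label{large}

The results of the previous section already settle the case in which $m$ is fixed. To let $m$ grow with $n$, we use Lemma \ref{cokernel}.

\begin{Prop}\label{twelve}
Let $\calu\subset\calb(e,n_1)$ be an open subscheme. There is an integer $x_0\ge1$ with the following property. Let $x_1,\dots,x_{12}\ge x_0$ be distinct integers, and put
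\begin{equation}\label{chern}
\begin{gathered}
L=\sum x_i,\qquad Q=\sum x_i^2,\\
n=n_1+42+6e+L,\qquad m=12n_1+364+78e+(13+e)L+Q.
\end{gathered}
\end{equation}
Then there are an open subscheme $\calu'\subset\calr(e,n,m)$, consisting of $(6+\max x_i)$-regular sheaves, and a good fibration $\calu'\to\calu$.
\end{Prop}
\begin{proof}
Let the bundles $E$ form the tautological model of $\calu$, and choose $x_0$ as in Lemma \ref{cokernel}. In particular, each $E$ is $x_0$-regular. Put
$$ A=\bigoplus_{i=1}^{12}\calo(-x_i-1),\qquad B=\bigoplus_{i=1}^{12}\calo(-x_i), $$
and consider the open set of maps $\varphi:A\to E\oplus B$ with finite degeneracy locus.

Such maps exist for every $E$. Send the $i$-th summand of $A$ to the $i$-th summand of $B$ by the equation of a general plane $H_i$, and to $E$ by a general section $v_i$ of $E(x_i+1)$. This map degenerates at a point exactly when the vectors $v_i$, for those $H_i$ which pass through the point, are linearly dependent. Now $v_i$ has finitely many zeros on $H_i$, the section $v_i\wedge v_j$ has finitely many zeros on $H_i\cap H_j$, and finitely many points lie on three of the planes.

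The sheaf $F=\coker(\varphi)(-6)$ has homological dimension at most 1 and is locally free outside a finite set, so it is reflexive. It has $c_1=e$ and no sections, so it is stable. Its resolution shows that it is $(6+\max x_i)$-regular. Its class in the Grothendieck group is $[E(-6)]+\sum[\calo_{H_i}(-x_i-6)]$, and expanding the Chern character gives \eqref{chern}. Lemmas \ref{cokernel} and \ref{descent} give $\calu'\to\calu$.

Since $E$ is simple, $\Hom(E,B)=0$ and the $x_i$ are distinct, the group $\Aut(A)\times\Aut(E\oplus B)$ is connected and split solvable over the field of definition of $E$. It acts linearly on $\Hom(A,E\oplus B)$. The fibration is therefore good, by Lemma \ref{cokernel}(ii), Lemma \ref{solvable}(ii) and Remark \ref{usage}.
\end{proof}

The next lemma describes which Chern classes are obtained in this way.

\begin{Lema}\label{squares}
Fix $x_0\ge1$, and let $L$ be sufficiently large. For every integer $Q\equiv L\pmod2$ with
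$$ 0.102\,L^2\le Q\le L^2-2.99\,L^{3/2} $$
there are distinct integers $x_1,\dots,x_{12}\ge x_0$ such that $\sum x_i=L$ and $\sum x_i^2=Q$.
\end{Lema}
\begin{proof}
We first prove the following claim. If $R$ is large, $Q'\equiv R\pmod2$ and $0.101R^2\le Q'\le0.999R^2$, then there are ten distinct integers greater than $x_0+1$ with sum $R$ and sum of squares $Q'$.

Put $w=\lceil3\sqrt R\,\rceil+1$. For an integer $y$ with $x_0+2\le y\le R/10-8w$, consider the ten numbers
$$ y,\qquad y+3jw-z_j,\ \ y+3jw+z_j+1\ \ (j=1,2,3),\qquad y+12w\pm z_4,\qquad R-9y-60w-3. $$
Their sum is $R$. They are distinct and at least $y$, provided that $0\le z_1,z_2,z_3<w$ and $z_4\in\{1,2\}$. The sum of their squares is
$$ f(y)+2\sum_{j=1}^3z_j(z_j+1)+2z_4^2, $$
where $f(y)\equiv R\pmod 2$ is its value at $z_1=\dots=z_4=0$. At the two ends of the range of $y$, the function $f$ equals $R^2-O(R^{3/2})$ and $R^2/10+O(R)$, respectively. Moreover $f(y-1)-f(y)\le18R$. So we can choose $y$ such that the even number $Q'-f(y)$ satisfies
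$$ 8\le Q'-f(y)<18R+8. $$
Choose $z_4\in\{1,2\}$ so that $Q'-f(y)-2z_4^2$ is divisible by $4$. By Gauss' theorem, every nonnegative integer is a sum of three triangular numbers, and this provides $z_1,z_2,z_3\ge0$. They satisfy $z_j^2<9R+4$, hence $z_j<w$. The claim is proved.

If $Q\le L^2/2$, take $x_{11}=x_0$ and $x_{12}=x_0+1$, and apply the claim with $R=L-2x_0-1$.

If $Q>L^2/2$, let $R$ be the least positive integer for which
$$ g(R):=(L-x_0-R)^2+x_0^2+0.101R^2\le Q. $$
Then $R\le L/3$. Since $g(R)\ge L^2-2L(R+x_0)$, we also have $R\ge1.495\sqrt L-x_0$, and so $2L\le0.898R^2$ for large $L$. By minimality, $Q-g(R)<g(R-1)-g(R)\le2L$. Take $x_{11}=x_0$ and $x_{12}=L-x_0-R>R$. Then $Q'=Q-x_{11}^2-x_{12}^2$ has the parity of $R$ and lies between $0.101R^2$ and $0.999R^2$, and the claim applies.
\end{proof}

\section{Irreducible components and singularities of $\calr(e,n,m)$}\label{proofs}

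We can now assemble the preceding constructions.

\begin{proof}[Proof of Main Theorem \ref{main1}]
Fix $e$. For each $m\ge0$, with $m$ even if $e=0$, fix a stably good fibration $\calu_m\to Y$ as in Proposition \ref{ranktwo}. We will show that there is an integer $m_*\ge1$ with the following property: for $(e,n,m)\in\Sigma$ with $n$ large, some open subscheme of $\calr(e,n,m)$ has a good fibration onto one of the finitely many schemes $\calu_j$ with $j<m_*$.

\medskip\noindent{\bf Case 1: $m\ge0.103\,n^2$.}
Apply Proposition \ref{twelve} to $\calu_0\subset\calb(e,n_1)$, and define $L$ and $Q$ by solving the last two equations in \eqref{chern}. The congruences $m\equiv en$ and $en_1\equiv0$ give $Q\equiv L\pmod2$. We have $L=n-O(1)$ and $m-O(n)\le Q\le m$. For large $n$, the inequalities $0.103\,n^2\le m\le n^2-3n^{3/2}$ therefore imply the hypothesis of Lemma \ref{squares}. We obtain an open subscheme of $\calr(e,n,m)$ with a good fibration onto $\calu_0$. Since $\max x_i\le\sqrt Q\le\sqrt m$, its sheaves are $(6+\lfloor\sqrt m\rfloor)$-regular.

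\medskip\noindent{\bf Case 2: $m_*\le m<0.103\,n^2$.}
Here $n>3.1\sqrt m$. Choose an integer $n'$ with
$$ 1.05\sqrt m\le n'<1.05\sqrt m+2,\qquad n'\equiv n+e+1\pmod 2. $$
If $m_*$ is large enough, Case 1 applies to $(e,n',m)$. The integer $c=(n-n'+1-e)/2$ is at least $1.025\sqrt m-1$, and this exceeds $\sqrt m+10$ if $m_*$ is large enough. So Proposition \ref{increase} takes us from $(e,n',m)$ to $(e,n,m)$. We fix $m_*$ accordingly.

\medskip\noindent{\bf Case 3: $m<m_*$.}
Apply Proposition \ref{increase} to $\calu_m$ with $c\gg0$. If $e=-1$, this gives every large $n\equiv m\pmod2$. If $e=0$, it gives every large $n$ of one parity, and a second application, to any one of the resulting schemes, gives every large $n$ of the other parity. Only finitely many values of $m$ are involved.

\medskip
In each case, the composition $\calr_Y\to\calu_j\to Y$ proves item (i). For item (ii), let $Z$ be a fine component of $Y$, and let $Z_j\subset\calu_j$ and $Z'\subset\calr_Y$ be the components over it. There is an integer $s$, independent of $Z$ and of $j<m_*$, such that $\CC(Z_j)(t_1,\dots,t_s)$ is purely transcendental over $\CC(Z)$. The field $\CC(Z')$ is purely transcendental over $\CC(Z_j)$, and $\dim Z'\ge8n-5$ by \cite[Proposition 3.4]{H} and deformation theory. For large $n$ its transcendence degree over $\CC(Z_j)$ is thus at least $s$. Hence $\CC(Z')$ is purely transcendental over $\CC(Z)$.
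\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Since $\calr_Y$ is open, the closures of its components are components of $\calr(e,n,m)$. Since $\calr_Y\to Y$ is smooth, such a component is generically smooth if and only if the corresponding component of $Y$ is. So it is enough to find suitable schemes $Y$.

\smallskip\noindent{\bf Item (i).}
The disjoint unions of four smooth plane curves of given distinct degrees form a smooth, irreducible and rational open subset of a Hilbert scheme. There are $\binom d4$ choices of degrees not exceeding $d$, and they give only $O(d^3)$ Hilbert polynomials. For large $d$, at least $N$ of these disjoint open subsets lie in the same Hilbert scheme. Let $Y$ be their union.

\smallskip\noindent{\bf Item (ii).}
Let $Y$ be the Hilbert scheme of smooth curves of degree 14 and genus 24, which has a generically non-reduced component \cite{Mu}.

\smallskip\noindent{\bf Item (iii).}
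Let $Y$ be the Hilbert scheme of smooth connected curves of genus $g$ and degree $2g+3$. These curves are nonspecial, so $Y$ is smooth and irreducible, and it dominates the moduli space of curves. The latter is of general type for $g\ge24$, see \cite{EH}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
The schemes in items (ii), (iii) and (iv) are open in schemes of class (i). By Main Theorem \ref{main1}, every singularity type of class (i) occurs on $\calr(e,n,m)$ for all but finitely many $(e,n,m)\in\Sigma$, and in particular in classes (iii) and (iv).

It remains to pass from a moduli scheme $Y$ to smooth curves. Take the model of $Y$ by bundles $K$ of rank $\rho\ge2$ given by Lemma \ref{syzygy}, and apply Lemma \ref{cokernel} with $A=(\rho-1)\cdot\calo(-a)$, $B=0$ and $a\gg0$. By \cite{Kl}, the cokernel of a general map $A\to K$ is $\cali_C(l)$ for a smooth curve $C$, where $l=c_1(K)+(\rho-1)a$. The curve is nonempty because $K$ does not split. It is connected because $\h^1(\cali_C)=\h^1(K(-l))=0$ for large $a$. By Lemma \ref{descent}, an open subscheme of a Hilbert scheme of smooth connected curves is smooth and surjective over $Y$.
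\end{proof}

\end{document}
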